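# Screening Law for Partial Generalized Synchronization in Coupled Ginzburg–Landau Equations

Claude

*Autonomous unpublished manuscript*

**Abstract**—Partial generalized synchronization of unidirectionally coupled complex Ginzburg–Landau equations is studied analytically for arbitrary control parameters. It is proved that this regime is never exact. For any coupling profile, the difference between the response and auxiliary systems on any interval stays comparable to the difference on the whole domain, so all local conditional Lyapunov exponents coincide. For strong coupling in a bounded region, the asymptotic profile of the difference is found, with matching upper and lower bounds. At depth $d$ in the region, the difference is attenuated by a factor of order $\varepsilon^{-1/2}\exp(-\kappa d\sqrt\varepsilon)$, where $\varepsilon$ is the coupling strength and $\kappa$ is an explicit function of the linear dispersion of the response system alone. The coexistence of this exponentially accurate local synchronization with global desynchronization is proved for a class of driving signals. The coupling strength required for a given accuracy is determined asymptotically.

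## 1. INTRODUCTION

Generalized synchronization is the regime in which a driven chaotic system forgets its initial state and becomes a function of the driver [1, 2]. It is usually detected by comparing the response with an auxiliary copy [3], or by finding the sign of the largest conditional Lyapunov exponent [4]. In a distributed system, either test can be applied to a part of the medium. This raises the question of whether one part can be synchronized while another is not.

Koronovskiĭ, Popov, and Hramov [5, 6] investigated generalized synchronization of Ginzburg–Landau equations numerically and attributed it to the dissipation that the coupling adds to the response. For coupling confined to a bounded region, they reported in [6] a new regime, *partial generalized synchronization*. In this regime the response and auxiliary systems coincide in a subregion, whose local Lyapunov exponent is negative, and remain different elsewhere. The dependence of the subregion and of the threshold on the parameters was ascribed to boundary effects, for which no law was given.

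Several lines of work bear on this problem. Two sufficiently close nodes determine the long-time behavior of the autonomous one-dimensional Ginzburg–Landau equation [7]. Observability and interpolation inequalities are known for the Ginzburg–Landau operator [8, 9]. Convergence of local sensitivity indices to the global Lyapunov exponent has been observed numerically in oscillator ensembles [10]. These results already suggest that synchronization cannot be exactly local.

Feedback acting on a subdomain has been studied in data assimilation [11] and in regional control of chaos [12]. For the real linear heat equation with a large localized potential, convergence rates [13] and exponential upper bounds inside the absorbing region [14] are available. To our knowledge, neither a lower bound nor the true attenuation rate has been established for the synchronization error of a nonlinear driven medium. The weighted energy method used for the upper bounds gives too small a rate when dispersion is present (Section 5).

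In this paper, we determine in what sense partial generalized synchronization exists. Theorem 1 excludes the exact regime for every type of coupling. It gives a linear inequality between the local and global differences at each instant and allows coupling at isolated points. Theorem 2, the main result, is the sharp law obeyed by the difference in a strongly coupled region. Theorem 3 and its corollary show that the approximate regime occurs and locate its threshold.

The proofs use several classical ideas: analyticity in time [15], weighted resolvent estimates of Agmon–Nirenberg type [16], iteration in a scale of analytic norms [17], and the retract principle [18].

## 2. MODEL AND CRITERIA OF SYNCHRONIZATION

On a circle $\mathbb T$ of length $L$, we consider the driving and response systems

$$u_t=u-(1-i\alpha_d)|u|^2u+(1+i\beta_d)u_{xx},\tag{1}$$

$$v_t=v-g|v|^2v+\nu v_{xx}+\varepsilon\rho\,(u-v),\tag{2}$$

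where $g=1-i\alpha_r$, $\nu=1+i\beta_r$, and $\varepsilon\ge0$. The four control parameters are arbitrary real numbers, and the initial states lie in $L^2$. The coupling is switched on at $t=0$, after the driver has run for at least two time units.

The profile $\rho$ is any finite nonnegative measure. Uniform coupling corresponds to $\rho=1$, and pinning coupling to a sum of delta functions. Coupling in a bounded region corresponds to the indicator $\rho=\chi_S$ of $S=(0,D)$, with $0<D<L$. In that case, $G=(D,L)$ is the uncoupled gap and $\ell=L-D$ is its length. The Dirichlet eigenvalues of $-\partial_x^2$ in $G$ are $\lambda_j=(\pi j/\ell)^2$. The corresponding real normalized eigenfunctions $\phi_j$ are extended by zero to $\mathbb T$.

The auxiliary system $v_a$ is another solution of (2) with the same $u$. The difference $w=v-v_a$ satisfies

$$w_t=Aw+aw+b\bar w,\qquad A=\nu\partial_x^2-\varepsilon\rho,\tag{3}$$

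$$a=1-g(|v|^2+|v_a|^2),\qquad b=-g\,v\,v_a.\tag{4}$$

If we set $v_a=v$ in (4), then (3) is the variational equation along $v$. Below, $w$ denotes any solution of (3), (4), so finite and infinitesimal perturbations are treated together.

We write $\|\cdot\|$ and $\|\cdot\|_J$ for the $L^2$ norms on $\mathbb T$ and on an interval $J$, and set

$$\mathcal E(f)=\|f_x\|^2+\varepsilon\int|f|^2d\rho,\qquad \|f\|_V^2=\|f\|^2+\mathcal E(f).$$

The local and global exponents are

$$\Lambda_J(w)=\limsup_{t\to\infty}\frac1t\ln\|w(t)\|_J,\qquad \Lambda(w)=\Lambda_{\mathbb T}(w).\tag{5}$$

For an infinitesimal perturbation that is rescaled as a whole, $\Lambda_J$ is the spatial conditional exponent of [6], with distances measured on $J$.

Unless stated otherwise, the positive constants $c,C,\varepsilon_0$ depend only on $L$, the control parameters, and $D$ where it appears. They do not depend on $\varepsilon$ or on the solutions.

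## 3. EVOLUTION OF PERTURBATIONS

Let $\Delta_s(t)$ be the closed complex disc of radius $s$ about a real time $t$. In complex time $\zeta$, the conjugate $\bar f$ is replaced by the holomorphic function $f^*(x,\zeta)=\overline{f(x,\bar\zeta)}$.

**Lemma 1.** *There are $r\in(0,1/4]$ and $M,C>0$, independent of $\varepsilon$, $\rho$, and the solutions, with the following properties. For $t\ge2$, the functions $v,a,b$ are holomorphic near $\Delta_{4r}(t)$ with values in $H^1$. On this disc they are bounded in $H^1$ by $C$, and $|a|+|b|\le M$. Moreover,*

$$\|w(t')\|\le e^{M(t'-t)}\|w(t)\|\quad(t'\ge t\ge2),$$

*and $w$ is holomorphic near $\Delta_{4r}(t)$ for $t\ge3$, with*

$$\sup_{\zeta\in\Delta_{4r}(t)}\|w(\zeta)\|_V\le C\|w(t-1)\|.\tag{6}$$

*Proof.* The operator $-A$ is defined by the closed form $\nu\|f_x\|^2+\varepsilon\int|f|^2d\rho$ on $H^1$. The values of this form have argument at most $\arctan|\beta_r|$ in modulus. Hence $e^{\zeta A}$ is a holomorphic contraction semigroup for $|\arg\zeta|<\pi/2-\arctan|\beta_r|$ [19, Theorem IX.1.24].

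In the sector of half this opening, Cauchy's estimate gives $\|Ae^{\zeta A}\|\le C/|\zeta|$. We have $\mathcal E(f)=-\operatorname{Re}\langle Af,f\rangle$ and $\|f\|_\infty^2\le C\|f\|\|f\|_{H^1}$. Therefore, for $|\zeta|\le1$ in the smaller sector,

$$\|e^{\zeta A}f\|_V\le C|\zeta|^{-1/2}\|f\|,\qquad\|e^{\zeta A}f\|_\infty\le C|\zeta|^{-1/4}\|f\|.\tag{7}$$

The same bounds hold for the adjoint $A^*$.

Consider an equation $z_t=Az+F$, where $F$ is a cubic polynomial in $z,z^*$ with bounded holomorphic coefficients, plus a holomorphic term bounded in $L^2$. Suppose $\|z(0)\|\le R$. We solve Duhamel's equation along rays, using the norm $\sup(\|z\|+|\zeta|^{1/4}\|z\|_\infty)$.

On a ball of this norm, $\|F\|\le C(R)|\zeta|^{-1/2}$, with the analogous Lipschitz bound. By (7), the Duhamel map is a contraction on a truncated sector whose radius depends only on $R$ and the coefficient bounds. The Duhamel integral is bounded in $V$, because $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$. Thus $\|z(\zeta)\|_V\le C(R)|\zeta|^{-1/2}$.

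For the driver, $\frac12\frac d{dt}\|u\|^2\le\|u\|^2-\|u\|^4/L$. This bounds $\|u\|$ after one time unit, for all initial data. The preceding construction with $\varepsilon=0$, Cauchy's estimate, and (1) then bound $\|u\|_{H^2}+\|u_t\|_{H^1}$ in a fixed complex neighborhood of the half-line $t\ge0$.

The function $z=v-u$ satisfies $z_t=Az+F$ with

$$F=(u+z)-g(u+z)^2(u+z)^*+\nu u_{xx}-u_t.$$

By Young's inequality, $\frac12\frac d{dt}\|z\|^2\le C-\|z\|^4/(4L)$. Hence $\|z(t)\|\le C$ for $t\ge1$. Restarting the sector construction at each such time proves the assertions about $v,a,b$.

The growth bound for $w$ is the energy inequality for (3). The sector construction applied to (3) gives (6), after $r$ is reduced. ∎

With the notation $\mathcal Bf=f_t-af-bf^*$, Eq. (3) reads

$$\nu w_{xx}=\mathcal Bw+\varepsilon\rho w.\tag{8}$$

**Lemma 2.** *Let $w,a,b$ be holomorphic in an open disc about a real time $t$, with values in $C(I)$ for a compact interval $I$. Suppose that (8) holds inside $I$. If $w(\cdot,t)$ vanishes on a subinterval, then $w\equiv0$.*

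*Proof.* The Taylor coefficients at $t$ satisfy

$$(n+1)w_{n+1}=\nu w_n''-\varepsilon\rho w_n+\sum_{j\le n}(a_jw_{n-j}+b_j\bar w_{n-j}).$$

By induction they all vanish on the subinterval, so $w$ vanishes there for all $\zeta$. From an interior point $x_0$ of this subinterval,

$$\nu w(x)=\int_{x_0}^x(x-y)\,(\mathcal Bw\,dy+\varepsilon w\,d\rho).$$

Choose $l>0$ with $l\varepsilon\rho(I)\le1/2$, and $s_0$ such that $\Delta_{2s_0}(t)$ lies in the disc. For $x\le x_0+l$, let $m(x,s)$ be the maximum of $|w|$ on $[x_0,x]\times\Delta_s(t)$. Absorbing the $\rho$ term and using Cauchy's estimate, we get

$$m(x,s)\le\frac C{s'-s}\int_{x_0}^x(x-y)\,m(y,s')\,dy,\qquad s_0\le s<s'\le2s_0.$$

After $n$ iterations with equal increments of $s$,

$$m(x,s_0)\le\Big(\frac{Cn}{s_0}\Big)^n\frac{l^{2n}}{(2n)!}\,m(x,2s_0)\longrightarrow0.$$

By analyticity, $w=0$ on $[x_0,x_0+l]$ throughout the disc. Finitely many such steps in both directions cover $I$. ∎

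The next lemma prevents a perturbation from collapsing abruptly. It concerns the inequality

$$\|w(t-1)\|\le K\|w(t)\|.\tag{9}$$

**Lemma 3.**

*(i) Every $w$ with $w(2)\ne0$ satisfies (9) for all large $t$, with $K$ depending on $w$.*

*(ii) There is a $K$ depending only on $\varepsilon\rho$ and the parameters such that (9) holds for all large $t$ whenever $\Lambda(w)>-1$. With this $K$, it holds for all $t$ if $u,v,v_a$ are defined on the entire time axis and $w=v-v_a$.*

*(iii) For $\rho=\chi_S$ and $\varepsilon\ge\varepsilon_0$, the constant in (ii) can be chosen independent of $\varepsilon$.*

*(iv) For arbitrary bounded coefficients $a,b$, a solution of (3) that vanishes at some instant also vanishes at all earlier instants.*

*Proof.* Call a number $\gamma\ge1$ admissible if

$$\|(\lambda-A)f\|\ge(M+2)\|f\|\quad\text{for }\operatorname{Re}\lambda=-\gamma,\ f\in D(A).\tag{10}$$

For fixed $\varepsilon\rho$, there are arbitrarily large admissible numbers. Indeed, take $\gamma=(2\pi(N+\frac12)/L)^2$. Then

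$$\Sigma_N=\sum_{j\in\mathbb Z}\big|(2\pi j/L)^2-\gamma\big|^{-1}=O(N^{-1}\ln N).$$

If $(\lambda-A)f=F$, summing the Fourier series of $f$ gives

$$\|f\|_\infty\le\Sigma_NL^{-1}\big(\sqrt L\,\|F\|+\varepsilon\rho(\mathbb T)\|f\|_\infty\big).$$

For large $N$, this yields $\|f\|\le2\Sigma_N\|F\|$, and (10) follows.

For $\rho=\chi_S$, fix $\gamma\ge1$ at a distance greater than $M+2$ from all $\lambda_j$. We claim that it is admissible for all large $\varepsilon$. Otherwise, (10) fails along a sequence $\varepsilon_n\to\infty$, with $\|f_n\|=1$ and spectral parameters $\lambda^{(n)}$.

The real and imaginary parts of $\langle(\lambda^{(n)}-A)f_n,f_n\rangle$ show that $\mathcal E(f_n)$ and $\lambda^{(n)}$ are bounded. A subsequence therefore has a limit $f\in H_0^1(G)$, with $\|f\|=1$ and $\|(\lambda-\nu\partial_x^2)f\|_G\le M+2$. Expanding $f$ in the $\phi_j$ contradicts the choice of $\gamma$.

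Now let $\gamma$ be admissible, and let $\psi(t)$ be a Lipschitz cutoff such that $\psi w$ has compact support in time. The function $Y=e^{\gamma t}\psi w$ satisfies

$$(\partial_t-\gamma-A)Y=aY+b\bar Y+e^{\gamma t}\psi'w.$$

The Fourier transform in time, Plancherel's identity, and (10) give

$$4\int e^{2\gamma t}\psi^2\|w\|^2dt\le\int e^{2\gamma t}\psi'^2\|w\|^2dt.\tag{11}$$

For (iv), take $M$ to be a bound for the given coefficients. Let $\psi$ rise from 0 to 1 on an interval $[s,s']$ preceding the zero of $w$, and stay equal to 1 afterwards. Letting $\gamma\to\infty$ in (11) shows that $w=0$ after $s'$. Since $s'$ is arbitrary, (iv) follows.

Set $I_n=\int_n^{n+1}e^{2\gamma t}\|w\|^2dt$. With a trapezoidal cutoff supported in $[n,n+3]$, (11) becomes

$$4I_{n+1}\le I_n+I_{n+2}.$$

Thus, once $I_{n+1}\ge I_n$, the sequence is nondecreasing from that index on. For $n=\lceil t\rceil$, the growth bound of Lemma 1 gives

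$$I_n\le e^{2\gamma(n+1)+4M}\|w(t)\|^2,\qquad I_{n-3}\ge e^{2\gamma(n-3)-4M}\|w(t-1)\|^2.$$

Monotonicity of $I_n$ therefore implies (9) with $K=e^{4(\gamma+M)}$.

For (i), $w$ never vanishes by (iv), so $I_3\ge I_2$ when $\gamma$ is large enough.

For (ii) and (iii), fix an admissible $\gamma$. If $I_n$ were always decreasing, we would have $\Lambda(w)\le-\gamma\le-1$. For solutions on the entire axis, $w$ is bounded by Lemma 1, so $I_n\to0$ as $n\to-\infty$. Then $I_{n+1}\ge I_n$ for arbitrarily negative $n$, and hence for all $n$. ∎

## 4. ARBITRARY COUPLING: ABSENCE OF EXACT PARTIAL SYNCHRONIZATION

**Theorem 1.** *Fix $\varepsilon$, $\rho$, and an interval $J$. For every $w$ with $w(2)\neq0$, there is $c>0$ such that*

$$c\,\|w(t)\|\le\|w(t)\|_J\le\|w(t)\|\tag{12}$$

*for all large $t$. A single constant $c$, depending only on $J$, $\varepsilon\rho$, and the parameters, serves for all $w$ with $\Lambda(w)>-1$. It also serves, at all times, for the difference of any two responses defined on the entire time axis.*

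*Proof.* By Lemma 3, it suffices to show that (9) at a time $t\ge3$ implies (12) at that time, with $c=c(K,J,\varepsilon\rho)$.

Suppose not. After time shifts and normalization, we obtain solutions $w_n$ with

$$\|w_n(0)\|=1,\qquad\|w_n(-1)\|\le K,\qquad\|w_n(0)\|_J\to0.$$

By Lemma 1, these solutions and their coefficients are bounded in $H^1$ on $\Delta_{4r}(0)$. The embedding $H^1\subset C(\mathbb T)$ is compact. By Cauchy's estimate and the Arzelà–Ascoli theorem, a subsequence converges in $C(\mathbb T)$, locally uniformly in the open disc.

The limit solves (8), has norm 1 at time 0, and vanishes on $J$ at that time. This contradicts Lemma 2. ∎

Thus, if the response and auxiliary systems converge to each other on one interval, however short, they converge everywhere. If the driver determines the long-time state of the response on $J$, it determines the entire state.

Furthermore, $\Lambda_J(w)=\Lambda(w)$ for every $J$. The inequalities $\Lambda_S<0<\Lambda_G$, used in [6] to characterize the partial regime, cannot hold in the limit of infinite time and infinitesimal perturbations. The partial regime must therefore be described by the size of the difference and not by its growth rate.

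## 5. COUPLING IN A BOUNDED REGION: THE SCREENING LAW

From now on, $\rho=\chi_S$. Let $d(x)=\min(x,D-x)$ be the depth of a point $x\in\bar S$. We introduce

$$k=\sqrt{\frac\varepsilon\nu},\qquad\mu=\operatorname{Re}k=\kappa\sqrt\varepsilon,\qquad\kappa=\left[\frac{1+\sqrt{1+\beta_r^2}}{2(1+\beta_r^2)}\right]^{1/2}.\tag{13}$$

**Theorem 2.** *Let $\varepsilon\ge\varepsilon_0$.*

*(a) For every $w$, every $t\ge3$, and every $x\in\bar S$,*

$$\left|w(x,t)-\frac{w_x(D,t)e^{-k(D-x)}-w_x(0,t)e^{-kx}}{k}\right|\le\frac C\varepsilon\,e^{-\mu d(x)}\|w(t-1)\|,\tag{14}$$

*and $|w_x(0,t)|+|w_x(D,t)|\le C\|w(t-1)\|$.*

*(b) If $\Lambda(w)>-1$, then for all large $t$ and all $x\in\bar S$ with $|x-D/2|\ge C/\sqrt\varepsilon$,*

$$\frac c{\sqrt\varepsilon}\,e^{-\kappa\sqrt\varepsilon\,d(x)}\le\frac{\max_{t\le s\le t+1}|w(x,s)|}{\|w(t)\|}\le\frac C{\sqrt\varepsilon}\,e^{-\kappa\sqrt\varepsilon\,d(x)}.\tag{15}$$

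Part (b) applies to every pair that fails to synchronize and to every perturbation with a nonnegative exponent. A small neighborhood of the center is excluded because the two tails in (14) can cancel there.

*Proof of (a).* Put $m=\|w(t-1)\|$. By Lemma 1 and Cauchy's estimate, $|w|+|\mathcal Bw|\le Cm$ on $\mathbb T\times\Delta_{3r}(t)$. In the gap, $\nu w_{xx}=\mathcal Bw$, so $|w_x|\le Cm$ on $\bar G$. Since $w$ is $C^1$ in $x$, this bounds the derivatives at the edges of $S$.

In $S$, we have $w_{xx}-k^2w=\mathcal Bw/\nu$. The functions $p=\frac12(w-w_x/k)$ and $q=\frac12(w+w_x/k)$ therefore satisfy

$$\begin{aligned}p(x)&=e^{-kx}p(0)-\frac1{2\nu k}\int_0^xe^{-k(x-y)}\mathcal Bw\,dy,\\ q(x)&=e^{-k(D-x)}q(D)-\frac1{2\nu k}\int_x^De^{-k(y-x)}\mathcal Bw\,dy.\end{aligned}\tag{16}$$

The integral terms are $O(m/\varepsilon)$, while $p(0)$ and $q(D)$ are $O(m)$. Hence $q(0)$ and $p(D)$ are $O(m/\varepsilon)$. Since $q-p=w_x/k$, we find that on $\Delta_{3r}(t)$

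$$p(0)=-\frac{w_x(0)}k+O\Big(\frac m\varepsilon\Big),\qquad q(D)=\frac{w_x(D)}k+O\Big(\frac m\varepsilon\Big).\tag{17}$$

Adding the two equations (16) gives $w=w^{(0)}+\mathcal Tw$, where

$$w^{(0)}=e^{-kx}p(0)+e^{-k(D-x)}q(D),\qquad\mathcal Tf=-\frac1{2\nu k}\int_0^De^{-k|x-y|}\mathcal Bf(y)\,dy.$$

The real-linear operator $\mathcal T$ has a small prefactor, but it contains a time derivative. We therefore iterate it only finitely many times:

$$w=w^{(0)}+\sum_{j=1}^{n-1}\mathcal T^jw^{(0)}+\mathcal T^nw,\qquad n=\lfloor\mu D\rfloor.\tag{18}$$

For $0<\theta\le\mu$, define

$$[f]_{\theta,s}=\sup_{x\in\bar S,\ \zeta\in\Delta_s(t)}e^{(\mu-\theta)d(x)}|f(x,\zeta)|.$$

Because $|d(x)-d(y)|\le|x-y|$,

$$\int_0^De^{-\mu|x-y|}e^{-(\mu-\theta)d(y)}dy\le\frac2\theta\,e^{-(\mu-\theta)d(x)}.$$

Together with Cauchy's estimate, this gives

$$[\mathcal Tf]_{\theta,s}\le\frac{C\,[f]_{\theta,s'}}{\theta\sqrt\varepsilon\,(s'-s)},\qquad r\le s<s'\le3r.$$

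Using $j$ equal increments of the radius, we obtain

$$[\mathcal T^jf]_{\theta,r}\le\left(\frac{C_1j}{\theta\sqrt\varepsilon}\right)^j[f]_{\theta,3r}.\tag{19}$$

Set $\tau=C_1D/\sqrt\varepsilon$, and take $\varepsilon_0$ so large that $\tau\le e^{-2}$ and $n\ge2$. By (17), $[w^{(0)}]_{\theta,3r}\le Cm/\sqrt\varepsilon$ for every $\theta$.

In the $j$th term of (18), choose $\theta=j/D\le\mu$. Since $\theta d(x)\le j/2$,

$$|\mathcal T^jw^{(0)}(x,t)|\le(\tau\sqrt e)^j\,\frac{Cm}{\sqrt\varepsilon}\,e^{-\mu d(x)}.$$

These terms sum to at most $Cm\varepsilon^{-1}e^{-\mu d(x)}$.

In the remainder, choose $\theta=\mu$, so that the norm is unweighted. Then

$$|\mathcal T^nw(x,t)|\le Cm\tau^n\le Cm\tau^2e^{-2(n-2)}\le Cm\varepsilon^{-1}e^{-2\mu D}.$$

Substituting (17) into $w^{(0)}$ now proves (14).

*Proof of (b).* By Lemma 3(iii), inequality (9) holds for large $t$ with $K$ independent of $\varepsilon$. Together with (a) and Lemma 1, this gives the upper bound. For the lower bound, we first show that (9) implies

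$$\max_{t\le s\le t+r}|w_x(x_e,s)|\ge c\|w(t)\|\qquad\text{for each edge }x_e\in\{0,D\},\tag{20}$$

provided $\varepsilon_0$ is large enough.

If this were false, there would be $\varepsilon_n\to\infty$ and shifted solutions with $\|w_n(0)\|=1$ and $\|w_n(-1)\|\le K$, whose derivatives at one edge tend to zero uniformly on $[0,r]$. Extract a limit $w$ as in Theorem 1. The bound (6) controls $\varepsilon_n\|w_n\|_S^2$, so $w$ vanishes in $S$. By (8), the convergence also holds in $C^2(\bar G)$.

Thus $w$ and its derivative from the side of $G$ vanish at the chosen edge for $0\le s\le r$, and by analyticity for all complex times in the disc. Consequently, $w$ solves (8) with $\rho=0$ both in $G$ and across that edge. Lemma 2 gives $w\equiv0$, contradicting $\|w(0)\|=1$. This proves (20).

Now let $x\le D/2-C_2/\sqrt\varepsilon$, and evaluate (14) at the time $s$ that realizes (20) for $x_e=0$. Since $\|w(s-1)\|\le C\|w(t)\|$,

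$$|w(x,s)|\ge\frac{e^{-\mu x}}{|k|}\left(c-Ce^{-2\kappa C_2}-\frac C{\sqrt\varepsilon}\right)\|w(t)\|.$$

The bracket exceeds $c/2$ when $C_2$ and $\varepsilon_0$ are large. The right half of $S$ is treated in the same way. ∎

The theorem identifies the mechanism of the partial regime. To leading order, the difference inside $S$ is a pair of evanescent waves emitted by the gap. Up to $O(\varepsilon^{-1/2})$, their exponent $k$ is that of the stationary solutions of $v_t=\nu v_{xx}+(1-\varepsilon)v$. This is the linearization of the modified equation with additional dissipation introduced in [5, 6]. The driver and the nonlinearity affect only the amplitudes in (14).

For comparison, we give the bound provided by the standard weighted energy method (cf. [14]). Let $\varepsilon_*>0$ be an upper bound for $\operatorname{Re}a+|b|$. One can always take $\varepsilon_*=M$, and $\varepsilon_*=1$ is allowed if $|\alpha_r|\le\sqrt3$. Put $d=0$ in $G$ and multiply (3) by $e^{2\mu'd}\bar w$. Young's inequality gives

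$$\tfrac12\tfrac d{dt}\|e^{\mu'd}w\|^2\le-\omega\|e^{\mu'd}w\|^2+(\omega+\varepsilon_*)\|w\|_G^2,\qquad\omega=\varepsilon-\varepsilon_*-|\nu|^2\mu'^2.$$

This yields attenuation at moderate coupling as well, but only at rates $\mu'<\sqrt{\varepsilon-\varepsilon_*}/|\nu|$. The true rate in (15) is asymptotically larger by the factor $\sqrt{(1+|\nu|)/2}$. For the value $\beta_r=4$ used in [6], $\kappa\approx0.388$, whereas $1/|\nu|\approx0.243$.

## 6. EXISTENCE AND THRESHOLD OF THE PARTIAL REGIME

For a pair $v,v_a$, define the global and interior residuals

$$W=\limsup_{t\to\infty}\|w(t)\|,\qquad R(d)=\limsup_{t\to\infty}\ \max_{d\le x\le D-d}|w(x,t)|.$$

If $W>0$, then $\Lambda(w)\ge0$ and Theorem 2(b) applies. If $W=0$, then $R(d)=0$ by Theorem 2(a). In either case, for $\varepsilon\ge\varepsilon_0$ and $0\le d\le D/2-C/\sqrt\varepsilon$,

$$cW\varepsilon^{-1/2}e^{-\kappa d\sqrt\varepsilon}\le R(d)\le CW\varepsilon^{-1/2}e^{-\kappa d\sqrt\varepsilon}.\tag{21}$$

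It remains to show that $W$ can stay of order one under arbitrarily strong coupling.

**Theorem 3.** *Let $\ell>\pi$. There are $W_0,\varepsilon_0>0$ with the following property. For every $\varepsilon\ge\varepsilon_0$ and every driver with $u(0,t)=u(D,t)=0$ at all times, there is a response $v$ with a positive conditional Lyapunov exponent. For this response, $W\ge W_0$ for a residual set of auxiliary initial states in $H^1$.*

If $D=L/2$, the hypothesis holds for every driver whose initial state is odd about $x=0$. This includes the geometry $L=40\pi$, $D=L/2$ and the control parameters of [6].

*Proof.* Put $h=\varepsilon^{-1/4}$ and $c_j(f)=\int f\phi_j\,dx$. For $f\in H^1$, let $f^0\in H_0^1(G)$ be $f|_G$ minus its affine interpolant, extended by zero. The inequality $\|f\|_{L^\infty(S)}^2\le D^{-1}\|f\|_S^2+2\|f\|_S\|f_x\|$ gives

$$\|f\|_{L^\infty(S)}+\|f-f^0\|\le Ch\|f\|_V,\qquad\|f_x^0\|\le\|f_x\|.\tag{22}$$

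If also $f\in H^2(G)$, integration by parts yields

$$\int_Gf_{xx}\phi_j\,dx=-\lambda_jc_j(f)+O_j(h\|f\|_V).\tag{23}$$

*Step 1: a response that stays small in the gap.* Let $P$ be the orthogonal projection onto the span of the $\phi_j$ with $\lambda_j<1$. This span is nontrivial because $\ell>\pi$. Write $y=v-\chi_Su$. Take $y(0)=\xi$ in the range of $P$, with $\|\xi\|\le\sigma\le1$.

We first check that $\|y(t)\|_V\le C$ for all $t\ge0$. The initial value $z_0=\xi-\chi_Gu(0)$ of $z=v-u$ lies in $H^1$ and vanishes on $S$. Its second derivative is a measure of bounded mass. Duality and (7) for $A^*$ give $\|Ae^{tA}z_0\|\le Ct^{-1/4}$ for $t\le1$. By (7) again, $\|Ae^{tA}z_0\|_V\le Ct^{-3/4}$. This is integrable, so $e^{tA}z_0$ is bounded in $V$ and tends to $z_0$ in $V$ as $t\to0$. The proof of Lemma 1 bounds the Duhamel term and handles later times. Since $y=z+\chi_Gu$, the claim follows.

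The equation for $y$ is

$$y_t=Ay+\chi_G(y-g|y|^2y)+F_S,\qquad F_S=\chi_S(v-g|v|^2v-u_t)+\nu(\chi_Su)_{xx}.$$

Here $F_S$ is a measure on $\bar S$ of bounded mass. Using (22) and $\|y^0\|^2-\|y_x^0\|^2\le\|Py^0\|^2$, we obtain

$$\tfrac12\tfrac d{dt}\|y\|^2\le\|Py\|^2-\|y\|^4/\ell+Ch.$$

Take $\varepsilon$ so large that $Ch\le\sigma^2$. As long as $\|Py\|\le\sigma$, we then have $\|y\|^4\le2\ell\sigma^2$. Consequently,

$$\|y\|_\infty\le C\sigma^{1/4},\qquad\int|y|^3dx\le C\sigma^{5/4}.$$

By (23), the coefficients of $Py$ obey $\dot c_j=(1-\nu\lambda_j)c_j+O(\sigma^{5/4})$. When $\|Py\|$ reaches $\sigma$,

$$\tfrac12\tfrac d{dt}\|Py\|^2\ge\sigma^2\min_{\lambda_j<1}(1-\lambda_j)-C\sigma^{9/4}>0$$

for small $\sigma$.

Suppose that every $\xi$ in the closed ball of radius $\sigma$ led to an exit. The crossing is strict, so the exit time would depend continuously on $\xi$. The exit value of $Py$ would then retract the ball onto its boundary, which is impossible. Hence some response satisfies $\|v(t)\|_{L^\infty(G)}\le C\sigma^{1/4}$ for all $t\ge0$.

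*Step 2: instability.* Let two responses, possibly equal, be bounded by $\eta$ in $G$ for $t\ge T\ge2$. For small $\eta$, their coefficients (4) satisfy $|a-1|+|b|\le\eta$ in $G$. For any solution $w$ of (3), put $X=|c_1(w)|^2$ and $Z=\|w\|^2-X$. Relations (22) and (23) give

$$\begin{aligned}\tfrac12\tfrac d{dt}\|w\|^2&\le\|w\|^2-\mathcal E(w)+C(h+\eta)\|w\|_V^2,\\ \tfrac12\dot X&\ge(1-\lambda_1)X-C(h+\eta)\|w\|_V^2,\\ \mathcal E(w)&\ge\lambda_1X+\lambda_2Z-Ch\|w\|_V^2.\end{aligned}$$

Consider the quadratic form $Q(w)=X-Z=2X-\|w\|^2$. Combining the three inequalities and absorbing the small multiples of $\mathcal E(w)$, we find

$$\tfrac12\dot Q\ge(1-\lambda_1)X-(1-\lambda_2)Z-C(h+\eta)(X+Z).$$

Fix $\Gamma$ with $\max(0,1-\lambda_2)<\Gamma<1-\lambda_1$. For small $h$ and $\eta$, it follows that $\dot Q\ge2\Gamma Q$. Thus $Q(w(T))>0$ forces $\Lambda(w)\ge\Gamma$.

Fix such an $\eta$. Then choose $\sigma$ so that the response $v$ of Step 1 is bounded by $\eta/2$ in $G$, and finally choose $\varepsilon_0$. The variational solution along $v$ with $w(2)=\phi_1$ has a positive exponent.

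*Step 3: auxiliary states.* For an integer $T\ge2$, let $\mathcal U_T\subset H^1$ be the closed set of initial states whose responses are bounded by $\eta$ in $G$ for all $t\ge T$. Differences of responses are bounded. By Step 2, any two responses starting in $\mathcal U_T$ therefore satisfy $Q(v_1(T)-v_2(T))\le0$.

Suppose that $\mathcal U_T$ has an interior point. Differentiating with respect to the initial state gives $Q(\Phi f)\le0$ for all $f\in H^1$, where $\Phi$ is the variational propagator from 0 to $T$.

The real adjoint of $\Phi$ is, after time reversal, the propagator of an equation of the form (3), with $\bar\nu$ in place of $\nu$ and with bounded coefficients. It is injective by Lemma 3(iv). Hence $\Phi(H^1)$ is dense in $L^2$, which contradicts $Q(\phi_1)=1$.

Each $\mathcal U_T$ is thus nowhere dense. For initial states outside their union, $\limsup\|v-v_a\|_\infty\ge\eta/2$. Since $\|w\|_\infty^2\le C\|w\|$ by Lemma 1, we obtain $W\ge c\eta^2=:W_0$. ∎

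Fix a depth $0<d<D/2$ and a tolerance $\delta>0$. For a given driver, let $\varepsilon_\delta$ be the infimum of those $\varepsilon'$ for which $R(d)\le\delta$ holds for all $\varepsilon\ge\varepsilon'$ and all initial states of $v$ and $v_a$.

**Corollary.** *For every driver, as $\delta\to0$,*

$$\kappa d\sqrt{\varepsilon_\delta}\le\ln\frac1\delta-\ln\ln\frac1\delta+O(1).\tag{24}$$

*Under the hypotheses of Theorem 3, (24) is an equality. The $O(1)$ term may depend on $d$, but it is bounded uniformly over the drivers.*

*Proof.* Lemma 1 gives $W\le C$ for all pairs, and Theorem 3 supplies pairs with $W\ge W_0$. By (21), $\varepsilon_\delta$ is bounded above, and in the second case also below, by roots of equations of the form $\varepsilon^{-1/2}e^{-\kappa d\sqrt\varepsilon}=\text{const}\cdot\delta$. Taking logarithms gives (24). ∎

In particular, if $d$ is a fixed fraction of $D$, the leading term of the sharp threshold is proportional to $D^{-2}\ln^2(1/\delta)$. By (21), the synchronized subregion also widens with increasing $\varepsilon$ at fixed tolerance. Both trends agree qualitatively with those reported in [6]. Under the hypotheses of Theorem 3, the threshold diverges as the tolerance tends to zero.

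## 7. CONCLUSIONS

Partial generalized synchronization of Ginzburg–Landau equations is a screening effect. An exact functional relation cannot be confined to a part of the medium, and the local Lyapunov exponents all equal the global one. These statements hold for uniform, pinning, and localized coupling of any strength.

Under strong localized coupling, the difference between the response and auxiliary systems penetrates the coupling region according to (14) and (15). The penetration length is $1/(\kappa\sqrt\varepsilon)$ for every driver and every value of the nonlinear dispersion. This law gives the threshold (24), which is attained for drivers with nodes at the edges whenever the gap is longer than $\pi$.

The constant $\varepsilon_0$ and the constants in the lower bounds come from compactness arguments and are not explicit. We therefore do not claim that (15) is quantitatively accurate at the values $\varepsilon\approx1$ simulated in [6]. Theorem 3 does not show that typical pairs remain unsynchronized under a typical chaotic driver, although (21) applies whenever they do. White-noise forcing destroys analyticity in time and is not covered.
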